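# Validating the Earth's Core against All Coreless Profiles using Atmospheric Neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Iron Calorimeter (ICAL) has been forecast to disfavor one particular coreless profile of Earth with $\Delta\chi^2=7.45$. That test and its successors compare chosen shell models. We derive inequalities obeyed by *every* profile whose density does not decrease with depth and lies between two given values. In the two-flavor limit, a single oscillation probability gives an optimal lower bound on the density at the deepest point of the trajectory. With three flavors, we obtain a closed-form band for the muon event rate, valid for both mass orderings and any $\delta_{\rm CP}$. For vertical 3.25 GeV neutrinos, every such profile with density between 2.6 and 6.45 g/cm³ gives more than 35% of the unoscillated $\mu^-$ rate. The PREM profile with normal ordering gives less than 27%. It follows that $\Delta\chi^2$ against the whole coreless class grows linearly with exposure for Gaussian smearing of any width, if the flux is known. We do not compute its value for ICAL.

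## 1. Introduction and Motivation

Atmospheric neutrinos that cross the Earth scatter coherently on its electrons. The resulting matter effect [1] depends on the density along the path, so oscillations can probe the interior independently of seismology and gravity.

Seismic data, summarized in the PREM profile [2], indicate a dense core below the mantle. Neutrinos crossing it undergo the oscillation length, or parametric, resonance [3]. Chizhov and Petcov [4] determined when two or three uniform layers give total conversion.

Kumar and Agarwalla [5] found that ICAL, with 500 kt·yr, would disfavor a mantle-crust profile (6.45 and 3.3 g/cm³) with $\Delta\chi^2=7.45$ for normal ordering (NO) and 4.83 for inverted ordering (IO). These numbers depend on the coreless profile chosen: their uniform Earth already gives only 6.10 and 3.92. Later studies for ICAL [6], DUNE and Hyper-Kamiokande [7], and IceCube [8] fit models with a fixed number of shells, some with the requirement that density increase inward [9]. Shape-free inversions have been proposed for complete spectra or weak matter effects [10]. We know of no oscillation test that excludes all coreless profiles at once.

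In this work, we construct such a test. It rests on a known principle: nonadiabatic transitions are limited by the length of the path traced by the eigenstate [11]. Visser [12] used a related argument for scattering potentials with one extremum. Our contributions are the resulting bound on the Earth's density, its three-flavor extension with control of the phase, and a proof that PREM violates the coreless band.

## 2. Studying Coreless Profiles of Earth through Oscillation Inequalities

We write $\rho$ for $2Y_e$ times the mass density in g/cm³. Energy levels are measured in units of $3.8\times10^{-14}$ eV and lengths in units of 5192.8 km. The matter potential is then $\pm\rho$, and the Earth's radius is 1.2269. The baseline $L$ is the chord through the Earth.

We call $\rho(r)$ *stable* if it is nonincreasing in $r$. The coreless class $\mathcal C(\rho_0,\rho_*)$ consists of all stable profiles with $\rho_0\le\rho\le\rho_*$. No condition is placed on the number of layers, the mass, or the moment of inertia. The class $\mathcal C(2.6,6.45)$ contains the mantle-crust and uniform profiles of Ref. [5]. The proofs use only that the density along a chord first rises and then falls.

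We factor out $\theta_{23}$ and $\delta_{\rm CP}$ in the usual way [13]. In the resulting basis $|e\rangle,|2\rangle,|3\rangle$, we have $|\mu\rangle=c_{23}|2\rangle+s_{23}e^{i\delta}|3\rangle$ and

$$H=h+d\,|2\rangle\langle2|+\epsilon\big(|2\rangle\langle w|+|w\rangle\langle2|\big),\qquad h=k|v\rangle\langle v|+V|e\rangle\langle e| . \tag{1}$$

Here $v=s_{13}|e\rangle+c_{13}|3\rangle$, $w=c_{13}|e\rangle-s_{13}|3\rangle$, $V=\sigma\rho$, and

$$k=\frac{|\Delta m^2_{ee}|}{2E},\qquad d=\pm\frac{\Delta m^2_{21}\cos2\theta_{12}}{2E},\qquad \epsilon=\frac{\Delta m^2_{21}\sin2\theta_{12}}{4E},$$

with $\Delta m^2_{ee}=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}$. The sign of $d$ is $+$ for NO and $-$ for IO. The resonant channels ($\nu$ for NO, $\bar\nu$ for IO) have $\sigma=+1$, and the others have $\sigma=-1$. For IO we have reversed the signs of $H$ and $|2\rangle$. This only redefines $\delta$, on which our bounds do not depend. We denote the evolution operator by $S$.

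The upper eigenvalue of $h$ is

$$\lambda(V)=\tfrac12(k+V+\omega),\qquad \omega=\sqrt{(k\cos2\theta_{13}-V)^2+k^2\sin^22\theta_{13}} .$$

Its eigenvector is $u=\sin\theta\,|e\rangle+\cos\theta\,|3\rangle$, where $\cos2\theta=(k\cos2\theta_{13}-V)/\omega$. Both $\lambda$ and $\theta$ increase with $V$.

For numerical values we use the benchmark of Ref. [5], given in Table 1.

| $\sin^22\theta_{12}$ | $\sin^2\theta_{23}$ | $\sin^22\theta_{13}$ | $\Delta m^2_{ee}$ (eV²) | $\Delta m^2_{21}$ (eV²) | $\delta_{\rm CP}$ | Ordering |
|---|---|---|---|---|---|---|
| 0.855 | 0.5 | 0.0875 | $2.508\times10^{-3}$ | $7.4\times10^{-5}$ | 0 | NO |

**Table 1.** Benchmark parameters. They correspond to $\Delta m^2_{\rm eff}=2.49\times10^{-3}$ eV² and $k=33.0\ {\rm GeV}/E$.

We need the following form of the path-length bound.

**Lemma 1.** *Let $\chi_2(x),\chi_3(x)$ be orthonormal, continuous and piecewise smooth. Suppose that $r_j=i\chi_j'-H\chi_j$ is orthogonal to $\chi_j$, that $\int\|r_j\|\le T_j\le\pi/2$, and that $\int|\langle\chi_3|r_2\rangle|\le J$. Let $i\psi_j'=H\psi_j$ with $\psi_j(0)=\chi_j(0)$, and put $a_{ij}=\langle\chi_i|\psi_j\rangle$. At the end of the path,*

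$$|a_{jj}-1|\le1-\cos T_j,\qquad |a_{23}|+|a_{32}|\le T_2T_3+2J. \tag{2}$$

*Proof.* Put $t_j(x)=\int_0^x\|r_j\|$. Differentiation gives $a_{ij}'=i\langle r_i|\psi_j\rangle$. Write $|a_{jj}|=\cos\gamma_j$. Since $r_j\perp\chi_j$, we have $|a_{jj}'|\le t_j'\sin\gamma_j$. Hence $\gamma_j'\le t_j'$ wherever $0<\gamma_j<\pi/2$, so $\gamma_j\le t_j$. Integrating $|a_{jj}'|\le t_j'\sin t_j$ proves the first bound.

Splitting $\psi_3$ into its parts along and orthogonal to $\chi_3$ gives $|a_{23}'|\le|\langle r_2|\chi_3\rangle|+t_2't_3$. Likewise, $|a_{32}'|\le|\langle r_3|\chi_2\rangle|+t_3't_2$. The two overlaps have equal modulus because $\langle\chi_3|\chi_2\rangle'=0$. Adding and integrating proves the second bound. ∎

We apply the lemma as follows. Two potentials satisfy $\|S_1-S_2\|\le\int|V_1-V_2|$, so it suffices to treat step profiles. At each jump and at both ends of the chord we insert a *pause*, an auxiliary interval with $H=0$. Pauses leave $S$ unchanged and let the trial vectors move continuously.

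Given a real path $n(x)$ with $\|n\|\ge1$, we set

$$\chi=e^{-i\Phi}\,n/\|n\|,\qquad \Phi'=\langle n|H|n\rangle/\|n\|^2,\qquad\Phi(0)=0. \tag{3}$$

The residual $r$ is then $e^{-i\Phi}/\|n\|$ times the part of $in'-Hn$ orthogonal to $n$.

**Theorem 1.** *Set $\Delta m^2_{21}=0$. Let $P=1-P_{ee}>0$ in the resonant channel, on a chord whose closest approach to the center is $b$. Every stable profile satisfies*

$$\rho(r)\ \ge\ k\left[\cos2\theta_{13}-\sin2\theta_{13}\sqrt{\frac{1-P}{P}}\,\right]\qquad\text{for all } r\le b. \tag{4}$$

*Proof.* If $\rho(b)\ge k\cos2\theta_{13}$, there is nothing to prove. Otherwise $\theta_b=\theta(\rho(b))<\pi/4$. Take $n_2=|2\rangle$ and $n_3=u$, with $\theta$ starting and finishing at zero in the end pauses. The residual of $n_3$ vanishes inside each layer and has norm $|\theta'|$ in the pauses. The angle rises to at most $\theta_b$ and then falls, so we may take $T_3=2\theta_b$. Lemma 1 gives $|S_{33}|\ge\cos2\theta_b$. Therefore $P=1-|S_{33}|^2\le\sin^22\theta_b$, and solving for $\rho(b)$ gives Eq. (4). ∎

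Equation (4) is optimal. A uniform medium below resonance gives equality when $\omega L=\pi$.

Equality also occurs for the core-mantle Earth of Ref. [5], with densities $\rho_c=11.37$ and $\rho_m=4.42$ and core radius 3480 km. For each $k$, choose the chord whose core segment has length $\pi/\omega(\rho_c)$, and let $L_m$ be the length of each mantle segment. The phase $\omega(\rho_m)L_m$ is 6.17 at $k=12.9$ and 6.47 at $k=13.2$, so it equals $2\pi$ in between. At that point the mantle acts as a pure phase, and $P=\sin^22\theta(\rho_c)$.

Thus one probability near 2.5 GeV certifies $\rho\ge11.37$, the true core density of that model, out to $r=2790$ km. By comparison, the mass and moment of inertia force the maximum density only above 7.3 g/cm³, or 7.9 g/cm³ with a floor of 2.6 g/cm³ [14].

## 3. Muon Event Rates in a Coreless Earth

ICAL mainly observes the $\nu_\mu$ survival channel. We must therefore control the phase of the amplitude and restore $\Delta m^2_{21}$.

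Fix $0<\rho_0\le\rho_*$. Put $\theta_*=\theta(\sigma\rho_*)$, $\bar\epsilon=\epsilon/c_{13}^2$ and $m=|d|+\epsilon$, and define

$$Q=\bar\epsilon\Big(\frac1{\rho_0}+\frac{s_{13}}k\Big),\qquad W=2\bar\epsilon\Big(\frac1{\rho_0}-\frac1{\rho_*}\Big),\qquad Z=|\sin(\theta_*-\theta_{13})|,\qquad Y=\frac{\bar\epsilon Z}{k}.$$

Let $\Theta=2\theta_*$ for $\sigma=+1$, and $\Theta=4\theta(-\rho_0)-2\theta_*$ for $\sigma=-1$. Set

$$T_2=(2+mL)Q+W,\qquad T_3=\Theta+(2+mL)Y,\qquad J=(2+mL)Y+ZW, \tag{5}$$

$$\eta=c_{23}^2(1-\cos T_2)+s_{23}^2(1-\cos T_3)+c_{23}s_{23}(T_2T_3+2J). \tag{6}$$

Let $I$ be the interval with endpoints $[\lambda(\sigma\rho_0)-d]L$ and $[\lambda(\sigma\rho_*)-d]L$, widened by $mL(Q+Y)$ on each side. Let $F_-$ and $F_+$ be the minimum and maximum of $[1-\sin^22\theta_{23}\sin^2(\varphi/2)]^{1/2}$ over $\varphi\in I$.

**Theorem 2.** *If $T_2,T_3\le\pi/2$, then for every profile in $\mathcal C(\rho_0,\rho_*)$ and every $\delta_{\rm CP}$, the exact three-flavor probabilities satisfy*

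$$F_--\eta\le\sqrt{P_{\mu\mu}}\le F_++\eta, \tag{7}$$

$$\sqrt{P_{e\mu}}\le c_{23}\sin T_2+s_{23}\sin T_3,\qquad 1-P_{ee}\le\sin^2T_2+\sin^2T_3. \tag{8}$$

*Proof.* **Trial vectors.** Define $q=\bar\epsilon\,(w/V-s_{13}|3\rangle/k)$. Since $hw=Vc_{13}|e\rangle$ and $h|3\rangle=kc_{13}v$, we have $hq=\epsilon w$. Take

$$n_2=|2\rangle-q,\qquad n_3=u+y|2\rangle,\qquad y=\langle q|u\rangle .$$

These vectors are orthogonal. Using $\lambda y=\epsilon\langle w|u\rangle$, Eq. (1) gives

$$Hn_2=\beta(n_2+q),\qquad Hn_3=\lambda n_3+y\,(d|2\rangle+\epsilon w),\qquad \beta=d-\epsilon\langle w|q\rangle. \tag{9}$$

We have $\|q\|\le Q$, and $Q<1$ because $T_2\le\pi/2$. Hence $|\beta|\le m$. Also $|\langle w|u\rangle|=|\sin(\theta-\theta_{13})|\le Z$ and $\lambda\ge\langle3|h|3\rangle=kc_{13}^2$, so $|y|\le Y$.

In the initial pause we first raise $\theta$ from zero with $q=0$, and then switch on $q$ linearly, keeping $y=\langle q|u\rangle$. The final pause reverses these steps. In the other pauses, $V$ in the trial vectors moves monotonically across the jump. Each $n_j$ thus starts and ends at $|j\rangle$.

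**Total variations.** The variation of $q$ is at most $Q$ in each end pause and $W$ in the interior, where $q'$ is parallel to $w$.

For $\sigma=+1$, the variation of $\theta$ is at most $2\theta_*$. For $\sigma=-1$, the angle rises, falls, rises and falls. Its two maxima are at most $\theta(-\rho_0)$, and the minimum between them is at least $\theta_*$. In both cases the variation is at most $\Theta$.

The $|3\rangle$ component of $hu=\lambda u$ reads $\lambda\cos\theta=kc_{13}\cos(\theta-\theta_{13})$. In the interior, therefore,

$$y=\frac{\epsilon}{kc_{13}}\tan(\theta-\theta_{13})\cos\theta .$$

This increases with $\theta$ for $0<\theta\le\pi/4$, because $\cos\theta\ge\sin\theta$ and $\sec^2x>|\tan x|$. So $|y|$ increases with $\rho$, and the variation of $y$, including the end pauses, is at most $2Y$.

**Residuals.** Equation (9) gives

$$\|r_2\|\le\|q'\|+mQ,\qquad \|r_3\|\le|\theta'|+|y'|+mY,\qquad |\langle\chi_3|r_2\rangle|\le|\langle u|q'\rangle|+mY,$$

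where the terms containing $m$ are absent in the pauses. The integral of $|\langle u|q'\rangle|$ is at most $Y$ in each end pause and $ZW$ in the interior. Lemma 1 therefore applies with the constants of Eq. (5).

**Phases.** From Eqs. (3) and (9), $|\Phi_3'-\lambda|\le mY$ and $\Phi_2'=\beta/(1+\|q\|^2)$ inside the layers. The latter gives $|\Phi_2'-d|\le\epsilon Q+|d|Q^2\le mQ$. Since $\lambda$ is monotonic, the final phases satisfy $\Phi_3-\Phi_2\in I$.

At the end of the path, $S_{ij}=e^{-i\Phi_i}a_{ij}$. Equation (2) then yields

$$\big|\langle\mu|S|\mu\rangle-c_{23}^2e^{-i\Phi_2}-s_{23}^2e^{-i\Phi_3}\big|\le\eta ,$$

which proves Eq. (7). Unitarity gives $|S_{je}|^2\le1-|S_{jj}|^2\le\sin^2T_j$, which proves Eq. (8). ∎

The muon rate relative to its unoscillated value is $\mathcal R=P_{\mu\mu}+fP_{e\mu}$, where $f\le1$ is the $\nu_e/\nu_\mu$ flux ratio. Theorem 2 confines it between

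$$\mathcal R^-=\big[\max(F_--\eta,0)\big]^2\quad\text{and}\quad \mathcal R^+=(F_++\eta)^2+f\,(c_{23}\sin T_2+s_{23}\sin T_3)^2. \tag{10}$$

Where the hypothesis of the theorem fails, we set $\mathcal R^-=0$ and $\mathcal R^+=1$.

The expected count in reconstructed bin $i$ is $N_i=\int K_i\mathcal R$, integrated over energy and direction and summed over $\nu$ and $\bar\nu$. The kernel $K_i$ contains the flux, cross section and detector response. It is nonnegative, so every coreless profile gives $N_i^-\le N_i\le N_i^+$ with $N_i^\pm=\int K_i\mathcal R^\pm$.

## 4. Results

We use the Poissonian statistic of Ref. [5], with pull variables $\xi_l$:

$$\chi^2=2\sum_i\Big[N_i-N_i^{\rm data}-N_i^{\rm data}\ln\frac{N_i}{N_i^{\rm data}}\Big]+\sum_l\xi_l^2 .$$

For data equal to the PREM expectation, let $\Delta\chi^2_{\rm all}$ be its infimum over the pulls, the oscillation parameters and the *entire* coreless class. Define $\Delta\chi^2_{\rm band}$ by replacing each $N_i$ with the point of $[N_i^-,N_i^+]$ closest to $N_i^{\rm data}$, and minimizing over the pulls and oscillation parameters only. The pulls rescale $N_i^\pm$ as they rescale $N_i$. Each term of $\chi^2$ grows as $N_i$ moves away from the data, so

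$$\Delta\chi^2_{\rm all}\ge\Delta\chi^2_{\rm band}. \tag{11}$$

The right-hand side requires no scan over profiles, and the inequality holds for any detector.

We now show that PREM leaves the band of $\mathcal C(2.6,6.45)$. We consider vertical neutrinos ($L=2.4538$) at $E=3.25$ GeV, so charge identification is needed to select $\mu^-$ events. All numbers below are hand evaluations of closed-form expressions.

**Coreless profiles.** Here $|d|=0.1141$, $\epsilon=0.1385$, $Q<0.0567$, $W<0.0651$ and $T_2<0.214$. We allow $0.36\le s_{23}^2\le0.66$ as in Ref. [5], any $\delta_{\rm CP}$, and both orderings. We assume that other experiments fix $|\Delta m^2_{ee}|$ within $(2.46\text{–}2.56)\times10^{-3}$ eV², which is narrower than the range in Ref. [5]. This gives $9.959\le k\le10.365$.

Each ingredient of Eq. (5) is monotonic in $k$, so its worst value occurs at an endpoint. Using also $F_-\ge\min_I|\cos(\varphi/2)|$, we obtain Table 2.

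| Parameters | $T_3\le$ | $J\le$ | $\eta\le$ | $I-8\pi\subset$ | $F_-\ge$ | $\sqrt{P_{\mu\mu}}\ge$ |
|---|---|---|---|---|---|---|
| Benchmark | 0.755 | 0.023 | 0.252 | $[-0.35,0.43]$ | 0.976 | 0.724 |
| Full range, NO | 0.775 | 0.024 | 0.298 | $[-0.83,0.92]$ | 0.896 | 0.598 |
| Full range, IO | 0.301 | 0.007 | 0.075 | $[-0.67,0.51]$ | 0.944 | 0.869 |

**Table 2.** Bounds obeyed by every profile in $\mathcal C(2.6,6.45)$.

**The PREM profile.** We use the continuous profile of Ref. [2], with $Y_e=0.467$ in the iron core and 0.5 elsewhere [15]. We replace it by six shells with the same path-averaged densities, and bound the error as follows.

**Lemma 2.** *Let $X(x)=\int_0^x(V_1-V_2)$ with $X(L)=0$, and let $g=(H_{e2}^2+H_{e3}^2)^{1/2}$. Then $\|S_1-S_2\|\le g\int_0^L|X|$.*

*Proof.* Multiply the $\nu_e$ component of the first evolution by $e^{iX(x)}$. This leaves $S_1$ unchanged, turns $V_1$ into $V_2$, and multiplies $H_{e2}$ and $H_{e3}$ by $e^{iX}$. The two Hamiltonians now differ in norm by $g|e^{iX}-1|\le g|X|$. Duhamel's formula completes the proof. ∎

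Consider a shell of thickness $t$ in which the density ranges over an interval of width $\Delta\rho$. There $X$ vanishes at both ends and has slopes in $[-p_1,p_2]$, with $p_1+p_2=\Delta\rho$. An excursion of $X$ of length $\tau$ has area at most $p_1p_2\tau^2/(2\Delta\rho)\le\Delta\rho\,\tau^2/8$. Hence $\int|X|\le\Delta\rho\,t^2/8$ over the shell. Each shell is crossed twice and $g=1.508$, so Table 3 gives

$$\|S_{\rm PREM}-S_{\rm shells}\|\le\frac g4\sum\Delta\rho\,t^2<0.083 . \tag{12}$$

| Shell | Radii (km) | $t$ | Mean $\rho$ | $\Delta\rho\le$ | Eigenvalues of $H$ |
|---|---|---|---|---|---|
| 1 | 5701–6371 | 0.12902 | 3.5786 | 2.973 | 0.1084, 3.4629, 10.2753 |
| 2 | 4600–5701 | 0.21202 | 4.7016 | 0.623 | 0.1098, 4.5165, 10.3432 |
| 3 | 3480–4600 | 0.21568 | 5.2864 | 0.564 | 0.1102, 5.0549, 10.3893 |
| 4 | 2400–3480 | 0.20798 | 9.9493 | 1.298 | 0.1120, 8.5460, 11.5592 |
| 5 | 1221.5–2400 | 0.22695 | 11.0000 | 0.816 | 0.1122, 8.9414, 12.2143 |
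| 6 | 0–1221.5 | 0.23523 | 12.1235 | 0.304 | 0.1124, 9.2095, 13.0695 |

**Table 3.** The six shells. At the benchmark, $H_{ee}=0.2272+\rho$, $H_{22}=0.1141$, $H_{33}=9.9266$, $H_{e2}=0.1370$, $H_{e3}=1.5018$ and $H_{23}=-0.0207$.

Each shell propagator $e^{-iHt}$ is a symmetric matrix. Therefore $S_{\rm shells}=M^TM$, where $M$ propagates from the surface to the center. Table 4 follows $|\mu\rangle$ and $|e\rangle$ through the shells.

| After shell | Evolved $\nu_\mu$ | Evolved $\nu_e$ |
|---|---|---|
| 1 | $(-106-96i,\ 707-8i,\ 195-664i)$ | $(868-459i,\ -4-17i,\ -145-119i)$ |
| 2 | $(-198+220i,\ 709-21i,\ -605+206i)$ | $(96-900i,\ -27-33i,\ -282+315i)$ |
| 3 | $(288+158i,\ 714-40i,\ 537+303i)$ | $(-677-520i,\ -52-22i,\ 395+335i)$ |
| 4 | $(-218-319i,\ 709-60i,\ -87-581i)$ | $(-243+779i,\ -46+i,\ 362-447i)$ |
| 5 | $(151+469i,\ 712-72i,\ -246+429i)$ | $(627-295i,\ -31-13i,\ -680-238i)$ |
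| 6 | $(-141-608i,\ 705-101i,\ 291-138i)$ | $(-450-21i,\ -47-13i,\ 254+855i)$ |

**Table 4.** Components in the basis $(e,2,3)$, in units of $10^{-3}$.

Bilinear products of the vectors in the last row give the amplitudes

$$A_{\mu\mu}=0.203-0.051i,\qquad A_{e\mu}=0.208+0.486i .$$

We take $f\le1/2$, as expected for vertical multi-GeV neutrinos. Then $\sqrt{\mathcal R}\le0.429$ for the six shells. Since $\sqrt{\mathcal R}$ is a weighted norm of one row of $S$, with weights at most one, it changes by no more than the bound in Eq. (12). Allowing a further 0.005 for rounding gives $\sqrt{\mathcal R_{\rm PREM}}\le0.517$. Together with Table 2, this proves

$$\boxed{\ \mathcal R_{\rm PREM}<0.27,\qquad \mathcal R>0.35\ \text{ for every profile in }\mathcal C(2.6,6.45).\ } \tag{13}$$

If the oscillation parameters are known, the second bound becomes $\mathcal R>0.52$. Physically, the core places an oscillation valley where every coreless Earth is close to a peak.

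Including 15 km of atmosphere changes $\sqrt{\mathcal R}$ by at most 0.016 on either side, which preserves the separation. The margin is smaller for the isoscalar core of Ref. [5]. The same steps then give $A_{\mu\mu}=0.361+0.213i$, $A_{e\mu}=0.341+0.260i$ and an error of 0.086 in Eq. (12), so $\sqrt{\mathcal R}\le0.61$. This violates the benchmark band, and it violates the full-range band if $f\le0.4$.

**Statistical consequences.** The band and the PREM rate are continuous, so Eq. (13) holds in a small cell of energies and directions. Suppose that this cell is resolved and would contain a known number $N_0$ of unoscillated events. Equation (11) then gives

$$\Delta\chi^2_{\rm all}\ge2N_0\Big[\mathcal R_0-0.27-0.27\ln\frac{\mathcal R_0}{0.27}\Big].$$

This exceeds $0.14N_0$ for known parameters ($\mathcal R_0=0.52$), and $0.019N_0$ for the full range ($\mathcal R_0=0.35$).

Such a cell is much narrower than the resolution of ICAL, but the separation survives smearing. Call a $\mu^-$ response *nondegenerate* if different bounded functions $\mathcal R(E,\cos\theta_\nu)$ give different reconstructed distributions. Gaussian smearing of any width in $\ln E$ and $\cos\theta_\nu$, applied to a positive integrable rate, is nondegenerate because the Fourier transform of a Gaussian has no zeros.

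**Theorem 3.** *Assume a known flux, a nondegenerate response and the setting of Eq. (13). There exist a finite binning and a constant $c>0$ such that $\Delta\chi^2_{\rm all}\ge c\times\text{exposure}$.*

*Proof.* By Helly's selection theorem, the set of coreless profiles and allowed parameters is compact, with profiles converging almost everywhere. The expected count in any bin is continuous on this set, by Duhamel's formula and dominated convergence.

By Eq. (13) and nondegeneracy, each member of the set differs from PREM in the expected count of some bin. The same bin works for a neighborhood of that member. Finitely many such neighborhoods cover the set, and we take the common refinement of their bins. With this binning, $\chi^2$ is positive and lower semicontinuous on a compact set, so its minimum is positive. Finally, $\chi^2$ is proportional to the exposure. ∎

## 5. Conclusions

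Atmospheric neutrinos can validate the Earth's core without a choice of coreless model. In the two-flavor limit, one probability gives an optimal lower bound on the density down to the deepest point of its trajectory. With three flavors, the muon rate of every stable coreless Earth lies in the band of Eq. (10), and PREM violates this band. The single excluded profile of Ref. [5] is thereby replaced by an infinite-dimensional class, with no input from the Earth's mass or moment of inertia.

We have enlarged the hypothesis that can be excluded, but we have not raised the forecast of 7.45. Enlarging the class can only lower $\Delta\chi^2$ at fixed exposure, and the uniform profile already limits it to 6.10 in the analysis of Ref. [5]. We verified the PREM violation only for true NO, and Theorem 3 gives no value for $c$. Whether $\Delta\chi^2_{\rm band}$ remains nonzero at the resolution of ICAL must be decided by folding Eq. (10) with its migration matrices.
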